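\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\mK}{{\mathbb C}}
\newcommand{\wg}{{\widehat{\gt g}}}
\newcommand{\esi}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1ex

\title{Symmetrisation, exponentials, and the Feigin--Frenkel centre}
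\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{16S30, 17B67, 17B20, 17B35}

\begin{abstract}
A theorem of Yakimova attaches a Segal--Sugawara vector to each symmetric invariant of a semisimple Lie algebra whose iterated images under a certain map $\sm$ are again symmetric invariants. We give a direct proof, which consists of three commutators and one integration by parts. It needs neither the description of the Feigin--Frenkel centre as a centraliser nor any prior knowledge of type {\sf A}. The hypothesis enters through a linear differential equation with constant coefficients. Short verifications of this equation recover the explicit generators of the centre in types {\sf A}, {\sf B}, {\sf C}, {\sf D}, and {\sf G}$_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\gt g$ be a complex semisimple Lie algebra of rank $\ell$. The symmetrisation map $\varpi$ carries $\cS(\gt g)^{\gt g}$ onto the centre of $\U(\gt g)$. For the affine algebra $\wg$ at the critical level, the place of this centre is taken by the {\it Feigin--Frenkel centre} $\gt z(\wg)\subset\U(t^{-1}\gt g[t^{-1}])$, whose elements are called {\it Segal--Sugawara vectors}. By \cite{FF}, it is freely generated by $\ell$ vectors and their derivatives with respect to $\tau=-\partial_t$. If $H[-1]\in\cS(\gt g t^{-1})$ is the copy of an invariant $H$, then as a rule $\varpi(H[-1])$ is only the leading part of such a vector, and one has to find the correction terms.

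At first this was done separately for type {\sf A} \cite{CT,CM}, for the other classical types \cite{M13}, and, with a computer, for type {\sf G}$_2$ \cite{MRR}. Then O.\,Yakimova \cite{Y} found a formula that does not depend on the type. It involves certain maps $\sm_j$, recalled in Section~\ref{s-m}. Her main theorem states that if $H\in\cS^k(\gt g)^{\gt g}$ and all the $\sm_{2r+1}(H)$ are symmetric invariants, then
\begin{equation}\label{main}
S=\varpi(H[-1])+\sum_{1\le r<(k-1)/2}\binom{k}{2r}\,\varpi\big(\tau^{2r}\sm_{2r+1}(H)[-1]\big){\cdot}1
\end{equation}
belongs to $\gt z(\wg)$. She also exhibited generators of $\cS(\gt g)^{\gt g}$ with this property in the classical types and in type {\sf G}$_2$.

The proof in \cite{Y} is indirect. It starts from Rybnikov's theorem \cite{R} that $\gt z(\wg)$ is the centraliser of one quadratic element. The commutator of this element with $S$ is expanded in symmetrised Poisson half-brackets, with coefficients that are not computed, but are shown to be independent of $\gt g$. The required cancellation is then imported from the type {\sf A} formulas of \cite{CT,CM}, by determining all linear relations among the terms in that type. Molev \cite{M21} later identified the resulting vectors in types {\sf B}, {\sf C}, {\sf D} with those of \cite{M13}. This gives a second proof for these particular vectors, based on the Brauer algebra; see also \cite{MN}. We know of no other proof of the general statement.

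Here we check the defining condition $\gt g[t]S=0$ directly. For a basis $\{\xi_i\}$ of $\gt g$, set $\cD=\sum_i\ad(\xi_i)\otimes\partial/\partial\xi_i$. Theorem~\ref{t-wave} says that $\varpi(P[-1]){\cdot}1\in\gt z(\wg)$ whenever $P\in\cS(\gt g)^{\gt g}[\tau]$ satisfies
\begin{equation}\label{wave}
\cD^3P=\partial_\tau^2\,\cD P .
\end{equation}
The reason is that the third commutator of $yt$ with $s\tau+xt^{-1}$, where $x,y\in\gt g$ and $s\in\mK$, equals $-\big(\ad(x)^3y-s^2\ad(x)y\big)t^{-2}$. Formula~\eqref{main} corresponds to the solution $\cD P=\cosh(\tau\cD)\cD H$ of \eqref{wave}, and this explains its binomial coefficients. The same calculation gives the criterion of \cite{Y} for $\varpi(H[-1])$ to need no correction. All this is contained in Section~\ref{s-main}, which uses only the definitions.

In Sections~\ref{s-A}--\ref{s-G}, we rederive the explicit generators. The separate calculations with monomials in \cite[Sect.~2,\,4,\,7]{Y} are replaced by one formula for the second derivatives of $\det^{\pm1}$. Type {\sf G}$_2$ reduces to a calculation in the plane.

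The maps $\sm_j$, Formula~\eqref{main}, and the choice of invariants in each type are due to Yakimova. Treating $\varpi$ by means of the exponential map, and discarding derivatives along adjoint vector fields, are classical devices from the theory of the Duflo isomorphism \cite{Du,KV}. The closest recent calculation is that of Liu, Molev, and Zhang \cite{LMZ}, who apply $yt$ to the symmetrised super Pfaffian. Their Lemma~4.2 is a $\tau$-free form of our integration by parts. They remove the lower terms by an argument specific to the Pfaffian.

References to numbered items of \cite{Y} follow the arXiv version dated May 6, 2020.

\section{Preliminaries and notation}

\subsection{The vacuum module}\label{s-vac}
Let $\kappa$ be the Killing form of $\gt g$ and write $x[a]=xt^a$. The critical level corresponds to the form $-\frac12\kappa$. Thus we work in the associative algebra $\U$ generated by $\gt g[t,t^{-1}]$ and $\tau$ with the relations
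\begin{equation}\label{rel}
\big[x[a],y[b]\big]=[x,y][a+b]-\tfrac{a}{2}\,\delta_{a,-b}\,\kappa(x,y),\qquad \big[\tau,x[a]\big]=-a\,x[a-1].
\end{equation}
The {\it vacuum module} is the $\U$-module generated by a vector $1$ subject to $\gt g[t]{\cdot}1=0$ and $\tau{\cdot}1=0$. As a vector space it is $\U(t^{-1}\gt g[t^{-1}])$, and $\gt z(\wg)$ is the subspace annihilated by $\gt g[t]$, see \cite[Sect.~3.3]{F}. Since $\gt g=[\gt g,\gt g]$, a vector $S$ lies in $\gt z(\wg)$ as soon as $y[0]S=y[1]S=0$ for all $y\in\gt g$.

Vectors $S_1,\ldots,S_\ell\in\gt z(\wg)$ form a {\it complete set} if their symbols are $H_1[-1],\ldots,H_\ell[-1]$ for some homogeneous generators $H_i$ of $\cS(\gt g)^{\gt g}$. In that case the $\tau^m(S_i)$ with $m\ge0$ freely generate $\gt z(\wg)$ \cite{FF,F}. Our proofs do not use this fact.

\subsection{Symmetrisation as a pairing}
Let $s\tau+x$, with $s\in\mK$ and $x\in\gt g$, denote a variable point of the vector space $\gt a=\mK\tau\oplus\gt g$. We have $\cS(\gt a)=\cS(\gt g)[\tau]$. For $P\in\cS(\gt a)$, let $P[-1]$ be the result of replacing each $\xi\in\gt g$ with $\xi[-1]$. The element $\varpi(P[-1])\in\U$ is obtained by averaging each monomial over all orderings of its factors, the factors $\tau$ included.

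A linear function $f$ on $\gt a$ extends to a derivation $f(\partial)$ of $\cS(\gt a)$; for instance, $s(\partial)=\partial_\tau$. By multiplicativity, $f(\partial)$ is defined for all $f\in\mK[\gt a]$. By linearity, $f(\partial)P\in M\otimes\cS(\gt a)$ is defined for any formal power series $f$ on $\gt a$ with coefficients in a vector space $M$. If $f$ is homogeneous of degree $j\le k$, then
\begin{equation}\label{power}
f(\partial)\,a^k=\frac{k!}{(k-j)!}\,f(a)\otimes a^{k-j}\quad\text{for } a\in\gt a.
\end{equation}
Let $\langle P,f\rangle\in M$ be the constant term of $f(\partial)P$. Then
\begin{equation}\label{adj}
\langle P,hf\rangle=\langle h(\partial)P,f\rangle\quad\text{for } h\in\mK[\gt a].
\end{equation}
The powers $a^k$ span $\cS(\gt a)$, so \eqref{power} implies that
\begin{equation}\label{exp}
\varpi(P[-1])=\langle P,e^{A}\rangle,\quad\text{where }\ A=s\tau+x[-1].
\end{equation}

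For a polynomial map $v\!:\gt a\to\gt g$, let $\nabla_v$ be the derivative with respect to $x$ in the direction $v$. For $\xi\in\gt g$, set $L_\xi=\nabla_{[x,\xi]}$. The pairing is invariant under the adjoint group acting on $\gt a$, with $\tau$ fixed. Hence
\begin{equation}\label{inv}
\langle P,L_\xi f\rangle=0\quad\text{for all } P\in\cS(\gt g)^{\gt g}[\tau] \text{ and all } f.
\end{equation}

\subsection{The map $\sm$}\label{s-m}
For $j\le k$, the map $\sm_j\!:\cS^k(\gt g)\to\End(\gt g)\otimes\cS^{k-j}(\gt g)$ of \cite{Y} multiplies the first $j$ factors of a symmetric tensor in the adjoint representation. In other words,
$$
\sm_j(\xi^k)=\ad(\xi)^j\otimes\xi^{k-j}\quad\text{for }\xi\in\gt g.
$$
We put $\sm_j=0$ if $j>k$ and write $\sm=\sm_3$. For $d\ge1$, the map $\sm_1$ is the natural embedding of $\cS^d(\gt g)$ in $\gt g\otimes\cS^{d-1}(\gt g)\subset\End(\gt g)\otimes\cS^{d-1}(\gt g)$. An equality $\sm_j(H)=F$ with $F\in\cS(\gt g)$ is understood via this embedding.

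Set $X=\ad(x)$. This is a linear function on $\gt a$ with values in $\End(\gt g)$, and $\cD=X(\partial)$ is the operator from the Introduction. It acts on $\End(\gt g)\otimes\cS(\gt a)$, and $\cD^jP=X^j(\partial)P$ for $P\in\cS(\gt a)$. By \eqref{power}, we have $\cD^jH=\frac{k!}{(k-j)!}\sm_j(H)$ for $H\in\cS^k(\gt g)$. Therefore, if $2r<k$ and $F\in\cS^{k-2r}(\gt g)$, then
\begin{equation}\label{mD}
\sm_{2r+1}(H)=F\quad\Longleftrightarrow\quad \cD^{2r+1}H=\frac{k!}{(k-2r)!}\,\cD F .
\end{equation}
In particular, all the $\sm_{2r+1}(H)$ lie in $\cS(\gt g)$ if and only if all the iterates $\sm^r(H)$ do, and then the two sequences coincide.

\section{Three commutators and an integration by parts}\label{s-main}

For a power series $B$ on $\gt a$ with coefficients in $\U$, set $B^{(0)}=B$ and $B^{(j+1)}=[B^{(j)},A]$. The standard formulas for conjugating by an exponential and for differentiating it read
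\begin{equation}\label{std}
Be^A=e^A\sum_{j\ge0}\frac{B^{(j)}}{j!},\qquad \nabla_v\,e^A=e^A\sum_{j\ge0}\frac{v[-1]^{(j)}}{(j+1)!}.
\end{equation}
They hold as identities of formal series, since $A$ has no constant term. Set $\cE=e^A{\cdot}1$.

\begin{lm}\label{l-key}
Take $y\in\gt g$ and write $u=[x,y]-sy=\sum_iu_i\xi_i$ with $u_i\in\mK[\gt a]$. Then
\begin{equation}\label{key}
2\,y[1]\,\cE=\sum_iL_{\xi_i}(u_i\cE)+e^A\sum_{j\ge3}\frac{2-j}{j!}\,y[1]^{(j)}{\cdot}1,
\end{equation}
and $y[1]^{(3)}=-\big((X^3-s^2X)y\big)[-2]$.
\end{lm}
\begin{proof}
Set $v=[x,u]=X(X-s)y$. The relations \eqref{rel} give
$$
y[1]^{(1)}=-u[0]-\tfrac12\kappa(x,y),\qquad y[1]^{(2)}=v[-1],\qquad y[1]^{(3)}=-\big((X+s)v\big)[-2].
$$
This proves the last assertion. Both $y[1]$ and $u[0]$ annihilate $1$, so \eqref{std} yields
$$
2\,y[1]\,\cE=-\kappa(x,y)\cE+e^A\sum_{j\ge2}\frac{2}{j!}\,y[1]^{(j)}{\cdot}1,\qquad
\nabla_v\cE=e^A\sum_{j\ge2}\frac{j}{j!}\,y[1]^{(j)}{\cdot}1 .
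$$
Subtracting, we obtain \eqref{key} with $\nabla_v\cE-\kappa(x,y)\cE$ in place of the first sum.

Now $\sum_iu_iL_{\xi_i}=\nabla_v$. Furthermore, $L_\xi u=[[x,\xi],y]=-\ad(y)\ad(x)\xi$, and $\sum_iL_{\xi_i}u_i$ is the trace of this linear map of $\xi$, namely $-\kappa(x,y)$. By the Leibniz rule,
\[
\sum_iL_{\xi_i}(u_i\cE)=\nabla_v\cE-\kappa(x,y)\cE. \qedhere
\]
\end{proof}

\begin{thm}\label{t-wave}
If $P\in\cS(\gt g)^{\gt g}[\tau]$ satisfies $\cD^3P=\partial_\tau^2\cD P$, then $S=\varpi(P[-1]){\cdot}1$ is a Segal--Sugawara vector.
\end{thm}
\begin{proof}
Take $y\in\gt g$. We have $y[0]S=0$, because $\varpi$ is $\gt g$-equivariant. By \eqref{exp}, $y[1]S=\langle P,y[1]\cE\rangle$, so it suffices to pair $P$ with the right hand side of \eqref{key}. The first sum contributes zero by \eqref{inv}.

The hypothesis says that $h(\partial)P=0$ for each matrix entry $h$ of $X^3-s^2X$. By Lemma~\ref{l-key}, $y[1]^{(3)}$ is a sum of multiples of these entries. The same holds for the whole second sum of \eqref{key}, since taking the commutator with $A$ is $\mK[\gt a]$-linear. This sum contributes zero by \eqref{adj}.
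\end{proof}

\begin{thm}[{\cite[Thm~3.11]{Y}}]\label{t-main}
Let $H\in\cS^k(\gt g)^{\gt g}$ with $k\ge1$ be such that all the $\sm_{2r+1}(H)$ with $r\ge1$ lie in $\cS(\gt g)^{\gt g}$. Then the vector $S$ given by \eqref{main} belongs to $\gt z(\wg)$.
\end{thm}
\begin{proof}
Set $P=\sum_{0\le r<k/2}\binom{k}{2r}\tau^{2r}\sm_{2r+1}(H)$. If $k=2r+1$, then $\sm_{2r+1}(H)\in\gt g^{\gt g}=0$. Hence $S=\varpi(P[-1]){\cdot}1$. By \eqref{mD}, and since $\cD^jH=0$ for $j>k$,
$$
\cD P=\sum_{r\ge0}\frac{\tau^{2r}}{(2r)!}\,\cD^{2r+1}H .
$$
The operators $\partial_\tau^2$ and $\cD^2$ have the same effect on this sum, so Theorem~\ref{t-wave} applies.
\end{proof}

For $F\in\cS^d(\gt g)$, the vector $\varpi(\tau^jF[-1]){\cdot}1$ has degree at most $d$ in $\U(t^{-1}\gt g[t^{-1}])$. Thus the symbol of $S$ is $H[-1]$. Lemma~\ref{l-key} also shows when no correction is needed.

\begin{thm}[{\cite[Thm~3.5]{Y}}]\label{t-iff}
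Let $H\in\cS^k(\gt g)^{\gt g}$. Then $\varpi(H[-1])\in\gt z(\wg)$ if and only if $\sm(H)=0$.
\end{thm}
\begin{proof}
If $\sm(H)=0$, apply Theorem~\ref{t-wave} to $P=H$. Otherwise $k\ge3$ and $\sm(H)=\sum_\nu B_\nu\otimes F_\nu$ with non-zero $B_\nu\in\End(\gt g)$ and linearly independent $F_\nu$. Pair $H$ with \eqref{key}. The first sum drops out by \eqref{inv}. In the second, we may put $s=0$ and keep only the part of degree $k$ in $x$. The $j$-th term then becomes
$$
\frac{2-j}{j!\,(k-j)!}\;x[-1]^{k-j}\big((-X)^jy\big)[1-j]{\cdot}1,
$$
which has $k-j+1$ factors. Only $j=3$ contributes in degree $k-2$. Hence the image of $y[1]\varpi(H[-1]){\cdot}1$ in $\cS^{k-2}(t^{-1}\gt g[t^{-1}])$ is $\frac12\binom{k}{3}\sum_\nu F_\nu[-1]\,(B_\nu y)[-2]$. This is non-zero for some $y$.
\end{proof}

\begin{rem}
Theorem~\ref{t-wave} holds with the same proof for a reductive $\gt g$. Indeed, if $y$ is central in $\gt g$ and $a\ge0$, then $y[a]$ acts on the vacuum module as zero.
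\end{rem}

In the examples below, we find invariants $H_d\in\cS^d(\gt g)^{\gt g}$, $d=k,k-2,\ldots$, and scalars $c_d$ such that $\cD^3H_d=c_d\,\cD H_{d-2}$ for $d\ge3$. By \eqref{mD}, this means that $\sm(H_d)=\frac{c_d}{d(d-1)}H_{d-2}$. Theorem~\ref{t-main} then applies to $H_k$, and \eqref{main} takes the form
\begin{equation}\label{chain}
\varpi(H_k[-1])+\sum_{1\le r<(k-1)/2}\frac{c_kc_{k-2}\cdots c_{k-2r+2}}{(2r)!}\;\varpi(\tau^{2r}H_{k-2r}[-1]){\cdot}1 .
\end{equation}

\section{Explicit formulas in type {\sf A}}\label{s-A}

We begin with some well-known properties of the determinant, which serve all classical types. Fix $\esi=\pm1$, let $E=(E_{ij})$ be the matrix of generators of $\cS(\gt{gl}_N)$, and expand
$$
\Psi=\det(I-E)^{-\esi}=\sum_{k\ge0}\Psi_k,\qquad \Psi_k\in\cS^k(\gt{gl}_N)^{\gt{gl}_N}.
$$
Let $z=(z_{ij})$ be a variable point of $\gt{gl}_N$, so that $z_{ij}(\partial)=\partial_{ij}=\partial/\partial E_{ij}$. If $R$ is the transpose of $(I-E)^{-1}$, then
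\begin{equation}\label{hess}
\partial_{ij}\Psi=\esi R_{ij}\Psi,\qquad \partial_{ij}\partial_{pq}\Psi=(R_{ij}R_{pq}+\esi R_{iq}R_{pj})\Psi .
\end{equation}
For $T=\sum_i\partial_{ii}$, we get $T\Psi=\esi\tr(R)\Psi$. The Euler operator $\sum_{i,j}E_{ij}\partial_{ij}$ multiplies $\Psi$ by $\esi(\tr R-N)$. Comparing the two, we find
\begin{equation}\label{T}
T\Psi_k=(\esi N+k-1)\Psi_{k-1}.
\end{equation}

For polynomials in $z$, write $f\sim f'$ if $f(\partial)\Psi=f'(\partial)\Psi$. This is a congruence modulo an ideal, and we apply it to matrices entry by entry. By \eqref{hess}, $z_{ij}z_{pq}\sim\esi z_{iq}z_{pj}$. Hence, for any matrix $b$,
\begin{equation}\label{zbz}
zbz\sim\esi\tr(zb)\,z,\qquad zbz^{\top}\sim\esi\,zb^{\top}z^{\top},\qquad z^{\top}bz\sim\esi\,z^{\top}b^{\top}z .
\end{equation}
These relations will be combined with the matrix identity
\begin{equation}\label{cube}
\ad(x)^3y=x^3y-3x^2yx+3xyx^2-yx^3=[x^3,y]-3[x,xyx].
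\end{equation}

Suppose that $\gt g\subset\gt{gl}_N$ and that $\pr\!:\gt{gl}_N\to\gt g$ is a $\gt g$-equivariant linear map. Extend it to the symmetric algebras and put $x=\pr(z)$. By \eqref{power}, $f(\partial)\pr(\Psi_k)=\pr\big((f\circ\pr)(\partial)\Psi_k\big)$ for any polynomial $f$ on $\gt g$. Therefore, for a quadratic form $\delta$ on $\gt{gl}_N$,
\begin{equation}\label{push}
\ad(x)^3y\sim\delta\,[x,y]\ \text{ for all } y\in\gt g\quad\Longrightarrow\quad \cD^3\pr(\Psi_k)=\cD\,\pr\big(\delta(\partial)\Psi_k\big).
\end{equation}

Now take $\gt g=\gt{sl}_N$, $\esi=-1$, and $\pr(z)=z-\frac1N\tr(z)I$. The invariants $\tilde\Delta_k=(-1)^k\pr(\Psi_k)$ with $2\le k\le N$ come from the sums of principal minors and generate $\cS(\gt g)^{\gt g}$.

\begin{prop}[{cf. \cite[Sect.~2]{Y}}]
We have $\cD^3\tilde\Delta_k=(N-k+1)(N-k+2)\,\cD\tilde\Delta_{k-2}$. The vectors
$$
\varpi(\tilde\Delta_k[-1])+\sum_{1\le r<(k-1)/2}\binom{N-k+2r}{2r}\varpi(\tau^{2r}\tilde\Delta_{k-2r}[-1]){\cdot}1,\qquad 2\le k\le N,
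$$
form a complete set of Segal--Sugawara vectors for $\gt{sl}_N$.
\end{prop}
\begin{proof}
By \eqref{zbz}, $[z,zyz]\sim0$ and $z^2\sim-\tr(z)z$, so that $z^3\sim\tr(z)^2z$. Since $\ad(x)=\ad(z)$, identity \eqref{cube} shows that \eqref{push} applies with $\delta=\tr(z)^2$. Here $\delta(\partial)=T^2$, and it remains to use \eqref{T} and \eqref{chain}.
\end{proof}

\section{Type {\sf C} and the orthogonal case}

Set $i'=N+1-i$, and let $\esi_i=1$ for $i\le N/2$ and $\esi_i=\esi$ for $i>N/2$. We assume that $N\ge3$ if $\esi=1$ and that $N$ is even if $\esi=-1$. The matrix $J=(\esi_i\delta_{ji'})$ satisfies $J^{-1}=J^{\top}=\esi J$. Put $z^*=J^{-1}z^{\top}J$. Then $\gt g=\{z\mid z^*=-z\}$ is $\gt{so}_N$ for $\esi=1$ and $\gt{sp}_N$ for $\esi=-1$.

Take $\pr(z)=z-z^*$, so that $\pr(E_{ij})=F_{ij}=E_{ij}-\esi_i\esi_jE_{j'i'}$. The invariants $H_k=\pr(\Psi_k)$ are the homogeneous components of $\det(I-F)^{-\esi}$, where $F=(F_{ij})$. In the notation of \cite{Y}, $H_{2k}$ is $\Phi_{2k}$ in the orthogonal case and $\Delta_{2k}$ in the symplectic case.

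\begin{prop}\label{p-BCD}
We have $\cD^3H_k=(\esi N+k-2)(\esi N+k-3)\,\cD H_{k-2}$.
\end{prop}
\begin{proof}
Take $y\in\gt g$. Both $b=yJ^{-1}$ and $b=Jy$ satisfy $b^{\top}=-\esi b$. By the last two relations in \eqref{zbz}, $zyz^*\sim0$ and $z^*yz\sim0$. For $x=z-z^*$, we obtain
$$
xyx\sim zyz-(zyz)^*\sim\esi\tr(zy)\,x .
$$
This is linear in $y$, so we may substitute $y=x$. As $\esi\tr(z^2)\sim\tr(z)^2$, the result is $x^3\sim\delta x$ with $\delta=\tr(z)^2-\esi\tr(zz^*)$. By \eqref{cube}, the premise of \eqref{push} holds for this $\delta$.

It remains to compute $\pr(\delta(\partial)\Psi_k)$. We have $\tr(zz^*)=\sum_{i,j}\esi_i\esi_jz_{ij}z_{i'j'}$. By \eqref{hess}, the corresponding operator sends $\Psi$ to
$$
\sum_{i,j}\esi_i\esi_j\big(R_{ij}R_{i'j'}+\esi R_{ij'}R_{i'j}\big)\Psi=2\tr(RR^*)\Psi .
$$
Since $F^*=-F$, the matrices $\pr(R)$ and $\pr(R^*)$ are the transposes of $(I-F)^{-1}$ and $(I+F)^{-1}$. Hence $\pr(2RR^*)=\pr(R+R^*)$, and $\pr(2\tr(RR^*)\Psi)=2\esi\,\pr(T\Psi)$. Thus
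$$
\pr(\delta(\partial)\Psi)=\pr(T^2\Psi-2T\Psi).
$$
By \eqref{T}, the component of degree $k-2$ is $(\esi N+k-2)(\esi N+k-3)H_{k-2}$.
\end{proof}

\begin{ex}[The Pfaffian]\label{e-Pf}
Realise $\gt{so}_{2\ell}$ by skew-symmetric matrices $x=(x_{ij})$. No index occurs twice in a monomial of the Pfaffian ${\rm Pf}\in\cS^\ell(\gt{so}_{2\ell})$. Hence $(x_{ij}x_{jp})(\partial){\rm Pf}=0$, and the entries of $x^2$ annihilate ${\rm Pf}$. Each of the four products in \eqref{cube} contains $x^2$. Therefore $\cD^3{\rm Pf}=0$ and $\varpi({\rm Pf}[-1])\in\gt z(\wg)$.
\end{ex}

\begin{thm}[{\cite[Thms~4.4,\,7.6]{Y}}]
For each $k\ge1$,
$$
S_k=\varpi(H_{2k}[-1])+\sum_{1\le r<k}\binom{\esi N+2k-2}{2r}\varpi(\tau^{2r}H_{2k-2r}[-1]){\cdot}1
$$
belongs to $\gt z(\wg)$. The set $\{S_1,\ldots,S_\ell\}$ is complete for $\gt{sp}_{2\ell}$ and $\gt{so}_{2\ell+1}$, and the set $\{S_1,\ldots,S_{\ell-1},\varpi({\rm Pf}[-1])\}$ is complete for $\gt{so}_{2\ell}$.
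\end{thm}
\begin{proof}
Substitute the scalars of Proposition~\ref{p-BCD} into \eqref{chain} and use Example~\ref{e-Pf}. The components of degree at most $2m$ of $\det(I-F)$ and of its inverse generate the same algebra. Hence completeness follows from the usual description of $\cS(\gt g)^{\gt g}$ by the characteristic polynomial and the Pfaffian.
\end{proof}

For $\gt{sp}_{2n}$, the coefficient in $S_k$ equals $\binom{2n-2k+2r+1}{2r}$. For $\gt{so}_N$, it equals $\frac{2^r}{(2r)!}\prod_{u=1}^r\binom{N+2k-2u}{2}$, which is the number $R(k,r)$ of \cite{Y}; cf. also \cite[Sect.~2.3]{M21}.

\section{Type {\sf G}$_2$}\label{s-G}

In this section, $\gt g$ is of type {\sf G}$_2$. We identify $\cS(\gt g)$ with $\mK[\gt g]$ by means of the scalar product $(\,\,,\,)=\frac18\kappa$. A Cartan subalgebra $\gt h$ consists of the matrices ${\rm diag}(a_1,a_2,a_3)$ in $\gt{sl}_3\subset\gt g$. The generators $\Delta_2$ and $\Delta_6$ of $\cS(\gt g)^{\gt g}$ used in \cite{Y} restrict to $\gt h$ as $a_1^2+a_2^2+a_3^2$ and $-(a_1a_2a_3)^2$. We need two standard facts.
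\begin{itemize}
\item[{\sf (i)}] The orthogonal complement $V$ of $\ad(\gt g)$ in $\gt{so}(\gt g)\cong\Lambda^2\gt g$ is an irreducible module of dimension $77$, and it occurs in $\cS^3(\gt g)$ exactly once. This is a character calculation; see \cite{De}, where $V$ is called $X_2$.
\item[{\sf (ii)}] If $f,H\in\cS(\gt g)^{\gt g}$ and $\Pi$ is the product of the positive roots, then $\Pi\cdot(f(\partial)H)|_{\gt h}=f|_{\gt h}(\partial)\big(\Pi\cdot H|_{\gt h}\big)$ \cite{HC}.
\end{itemize}

\begin{prop}[{\cite[Sect.~6]{Y}}]
Set $\tilde H=\Delta_6-\frac{25}{108}\Delta_2^3$. Then $\cD^3\tilde H=-\frac{65}{2}\,\cD\Delta_2^2$ and $\cD^3\Delta_2^2=80\,\cD\Delta_2$. The vectors $\varpi(\Delta_2[-1])$ and
$$
\varpi(\tilde H[-1])-\frac{65}{4}\,\varpi(\tau^2\Delta_2^2[-1]){\cdot}1-\frac{325}{3}\,\varpi(\tau^4\Delta_2[-1]){\cdot}1
$$
form a complete set of Segal--Sugawara vectors.
\end{prop}
\begin{proof}
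Set $Q=\Delta_2$ and $C=-108\Delta_6-Q^3$, so that $\tilde H=-\frac{1}{108}(26Q^3+C)$. Choose polar coordinates with $a_j=\sqrt{2/3}\,\rho\cos\theta_j$, where $\theta_j=\theta+2\pi j/3$. On $\gt h$, we have $Q=\rho^2$ and $C=\rho^6\cos6\theta$, and the roots are $\pm a_j$ and $\pm\sqrt2\,\rho\sin\theta_j$. Summing the powers of the roots gives
$$
\tr X^2=8Q,\qquad \tr X^4=10Q^2,\qquad \tr X^6=\tfrac19(140Q^3-13C).
$$
Put $Z=X^3-\frac54QX$. Differentiating the first two equalities, we get $\tr(Z\,\ad(y))=0$ for all $y\in\gt g$. Thus $Z$ takes values in $V$. Also $\tr Z^2=\frac{1}{18}(55Q^3-26C)$.

Next, $Q(\partial)$ is the Laplace operator in dimension $14$, whence $Q(\partial)Q^j=4j(j+6)Q^{j-1}$ and $\langle Q^3,Q^3\rangle=108\cdot64\cdot28$. In the linear coordinates $w_\pm=\rho e^{\pm i\theta}$ on $\gt h$, we have
$$
Q=w_+w_-,\qquad C=\tfrac12(w_+^6+w_-^6),\qquad w_\pm(\partial)=2\,\partial/\partial w_\mp .
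$$
After rescaling, $\Pi=w_+^6-w_-^6$ and $\Pi C=\frac12(w_+^{12}-w_-^{12})$. By {\sf (ii)}, $Q(\partial)C=0$, so that $\langle C,Q^3\rangle=\langle Q^3,C\rangle=0$, and
$$
\langle C,C\rangle=16\cdot\frac{12!}{6!}=55\,\langle Q^3,Q^3\rangle .
$$
It follows that $\langle\tilde H,\tr Z^2\rangle=0$, whereas $\langle Q^3,\tr Z^2\rangle\ne0$.

By {\sf (i)}, the map $H\mapsto Z(\partial)H$ from $\cS^6(\gt g)^{\gt g}$ to $(V\otimes\cS^3(\gt g))^{\gt g}$ has rank at most one. The non-zero functional $H\mapsto\langle H,\tr Z^2\rangle=\tr\big(Z(\partial)Z(\partial)H\big)$ factors through it, so the two have the same kernel. Hence $Z(\partial)\tilde H=0$. Furthermore, $Z(\partial)Q^2\in(V\otimes\gt g)^{\gt g}=0$.

Thus $\cD^3$ agrees with $\frac54\cD\,Q(\partial)$ on $\tilde H$ and on $Q^2$. Since $Q(\partial)\tilde H=-26Q^2$ and $Q(\partial)Q^2=64Q$, the two stated equalities follow. Now apply \eqref{chain}.
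\end{proof}

\section{Further directions}

Some solutions of \eqref{wave} can be written down without any calculation.

\begin{ex}
Suppose that $\xi\in\gt g$ satisfies $\ad(\xi)^3=\ad(\xi)$. Minuscule coweights provide such elements in the classical types and in types {\sf E}$_6$ and {\sf E}$_7$. By \eqref{power}, $(\tau+g\xi)^k$ satisfies \eqref{wave} for each $g$ in the adjoint group. The $\gt g$-invariant component of $(\tau+\xi)^k$ is a linear combination of these powers. By Theorem~\ref{t-wave}, the $\gt g$-invariant component of $(\tau+\xi[-1])^k{\cdot}1$ is a Segal--Sugawara vector for every $k$.
\end{ex}

It is asked in \cite[Sect.~8.3]{Y} whether Formula~\eqref{main} produces complete sets in the remaining exceptional types. That question is not treated here. The example supplies natural candidates in types {\sf E}$_6$ and {\sf E}$_7$.

\end{document}
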